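\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{An elementary solution of the inverse spectral problem\\
for the discrete cubic string}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kohlenberg, Lundmark and Szmigielski characterized the spectral data of the
discrete cubic string $-\phi'''=zm\phi$ with Neumann-like boundary conditions,
and expressed the masses and their distances as ratios of determinants.
We give a short, self-contained proof of the whole result. One lemma shows that
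the Weyl function remains a Stieltjes function when the last mass is added or
removed. This settles both the forward problem and the existence part of the
inverse problem. The determinants are evaluated by writing their matrices as
products of triangular ones. No total positivity, Hermite--Pad\'e approximation
or multiple integral formulas are needed.
\end{abstract}

\section{Introduction}

The subject of this paper is the boundary value problem
\begin{equation}\label{eq:problem}
\begin{gathered}
  -\phi'''(x)=z\,m(x)\,\phi(x),\qquad x\in\R,\\
  \phi_x(-\infty)=\phi_{xx}(-\infty)=0,\qquad \phi_{xx}(\infty)=0,
\end{gathered}
\end{equation}
where $m(x)=2\sum_{k=1}^n m_k\,\delta(x-x_k)$ with $x_1<\dots<x_n$ and all
$m_k>0$. It is known as the discrete cubic string with Neumann-like boundary
conditions, and it governs the piecewise linear solutions of $(u_t+uu_x)_{xx}=0$,
a high-frequency limit of the Degasperis--Procesi equation \cite{kls}. Its second
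order model is the string with point masses, whose inverse problem Krein solved
with the continued fractions of Stieltjes \cite[Supplement~II]{gk}.

Lundmark and Szmigielski \cite{ls} treated the cubic string under Dirichlet-like
conditions, and Kohlenberg, Lundmark and Szmigielski \cite{kls} then solved
\eqref{eq:problem}. They showed that, up to translation, strings with $n$ masses
correspond bijectively to spectral data consisting of $n-1$ distinct positive
eigenvalues, $n-1$ negative residues and a positive total mass, and they gave the
inverse map explicitly. Their proof has several independent parts. Oscillatory
matrices locate the spectrum, and a deformation argument gives the signs of the
residues. Three approximation problems of Hermite--Pad\'e type produce the
formulas, and Heine-type integrals show that the determinants do not vanish.
Existence rests on a four-term recurrence, which is stated there without proof.

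Recurrences of that kind were later established by Bertola, Gekhtman and
Szmigielski in their theory of Cauchy biorthogonal polynomials \cite{bgs-cauchy}.
Hone, Lundmark and Szmigielski \cite{hls} carried the results of \cite{kls} over to
the dual cubic string, and Chang \cite{chang-hp} reworked the approximation
problems and the determinant evaluations with Pfaffians. See \cite{ls-survey} for a
survey. The work closest to ours is \cite{bgs-string}, which deals with other
boundary conditions. It contains the Lagrange identity \eqref{eq:lagrange} below,
and a Parseval formula of which \eqref{eq:gram} is a variant. It also deduces
interlacing of spectra by comparing signs at $z$ and $-z$, a device already
present in \cite{kls}, but it takes the reality and simplicity of the spectrum
from~\cite{ls}.

We remove the masses one at a time, as Stieltjes and Krein did for the ordinary
string. The step which appears to be new is Lemma~\ref{lem:key}, where the
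comparison of signs is applied to the values of $\phi_{xx}$ on the two sides of a
mass. This lemma works in both directions. Adding masses solves the forward
problem (Theorem~\ref{thm:forward}), and removing them proves existence
(Theorem~\ref{thm:existence}). The formulas, and with them uniqueness
(Theorem~\ref{thm:recovery}), follow from the Lagrange identity by one summation
by parts and a count of degrees. We keep the notation of \cite{kls}, except that
we correct a known misprint (Remark~\ref{rem:misprint}). No result from the
literature is assumed. The one classical fact that we use is proved in
Appendix~\ref{app}.

\section{The forward spectral problem}

Put $l_k=x_{k+1}-x_k$. Translations do not affect the problem, so by a
\emph{string} we mean the positive numbers $m_1,\dots,m_n$ and
$l_1,\dots,l_{n-1}$. Let $\phi$ be the solution which equals $1$ for $x<x_1$. It is
continuously differentiable and piecewise quadratic, and $\phi_{xx}$ jumps by
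$-2m_kz\,\phi(x_k)$ at $x_k$. Crossing a gap of length $l$ or a mass $m$ thus acts
on $(\phi,\phi_x,\phi_{xx})$ by
\begin{equation}\label{eq:LG}
\begin{aligned}
  L_l(C,B,A)&=\bigl(C+lB+\tfrac12l^2A,\;B+lA,\;A\bigr),\\
  G_m(C,B,A)&=(C,\;B,\;A-2mzC).
\end{aligned}
\end{equation}
We let these maps act on arbitrary triples of real polynomials in $z$, for all real
$l$ and $m$. Their inverses are $L_{-l}$ and $G_{-m}$. The values
$(C_k,B_k,A_k)$ of $(\phi,\phi_x,\phi_{xx})$ just to the right of $x_k$ are given by
\[
  (C_1,B_1,A_1)=G_{m_1}(1,0,0),\qquad
  (C_{k+1},B_{k+1},A_{k+1})=G_{m_{k+1}}L_{l_k}(C_k,B_k,A_k).
\]
By induction, they are polynomials in $-z$ with nonnegative coefficients, and
\[
  C_k(0)=1,\qquad B_k(0)=A_k(0)=0,\qquad A_k'(0)=-2(m_1+\dots+m_k).
\]
Their degrees are $k-1$, $k-1$ and $k$, respectively, except that $B_1=0$. Writing
$[f]$ for the leading coefficient of $f$, we have
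\begin{equation}\label{eq:leading}
  [A_k]=-2m_k[C_k],\qquad [C_{k+1}]=\tfrac12l_k^2[A_k].
\end{equation}
For a string we abbreviate $(C_n,B_n,A_n)$ to $(C,B,A)$. The eigenvalues of
\eqref{eq:problem} are the zeros of $A$, and the \emph{Weyl function} is $W=B/A$.

\begin{lemma}\label{lem:lagrange}
Every string satisfies
\begin{equation}\label{eq:lagrange}
  B(z)B(w)-A(z)C(w)-C(z)A(w)=(z+w)\sum_{k=1}^n2m_k\,C_k(z)\,C_k(w),
\end{equation}
and in particular
\begin{equation}\label{eq:quadratic}
  A(z)C(-z)+C(z)A(-z)=B(z)B(-z).
\end{equation}
For arbitrary triples, \eqref{eq:quadratic} is preserved by all the maps $L_l$ and
$G_m$.
\end{lemma}

\begin{proof}
The left-hand side of \eqref{eq:lagrange} vanishes for the triple $(1,0,0)$. By
\eqref{eq:LG}, it is unchanged by $L_l$, while $G_m$ adds $2m(z+w)C(z)C(w)$ to it.
\end{proof}

By a \emph{Stieltjes function} we mean a rational function of the form
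\begin{equation}\label{eq:stieltjes}
  f(z)=\gamma+\sum_{j=1}^N\frac{\rho_j}{\mu_j-z},\qquad
  \gamma\ge0,\quad\rho_j>0,\quad0\le\mu_1<\dots<\mu_N,
\end{equation}
with $N\ge0$. If $f$ is not identically zero, then it is positive for $z<0$, and
$-1/(zf)$ is again a Stieltjes function (Lemma~\ref{lem:dual}).

\begin{definition}\label{def:pair}
We call $(B,A)$ a \emph{Stieltjes pair} if $B=-zp$ and $A=-zq$, where $p$ and $q$
are coprime real polynomials, $q(0)>0$, and $p/q$ is a Stieltjes function.
\end{definition}

The zeros of $q$ are then the poles of $p/q$. So the definition says precisely that
\begin{equation}\label{eq:pair}
  A(z)=-2Mz\prod_{j=1}^N\Bigl(1-\frac z{\lambda_j}\Bigr),\qquad
  \frac{B(z)}{A(z)}=\gamma+\sum_{j=1}^N\frac{b_j}{z-\lambda_j},
\end{equation}
with $\gamma\ge0$ and
\begin{equation}\label{eq:constraints}
  0<\lambda_1<\dots<\lambda_N,\qquad b_1,\dots,b_N<0,\qquad M>0.
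\end{equation}
In particular, $q>0$ on $(-\infty,0]$.

\begin{lemma}\label{lem:key}
Suppose that $(C,B,A)$ satisfies \eqref{eq:quadratic} and that $(B,A)$ is a
Stieltjes pair with $B\ne0$. Let $\widetilde A=A-2mzC$, where $m$ is a real number
of either sign. If
\[
  \deg\widetilde A\le\deg B+1\qquad\text{and}\qquad
  -\widetilde A(z)/z>0\quad\text{on }(-\infty,0],
\]
then $(B,\widetilde A)$ is a Stieltjes pair.
\end{lemma}

\begin{proof}
Write $B=-zp$, $A=-zq$ and $\widetilde A=-z\tilde q$, so that $\tilde q=q+2mC$. Then
\eqref{eq:quadratic} gives
\begin{equation}\label{eq:reflection}
  q(z)\tilde q(-z)-\tilde q(z)q(-z)
  =2m\bigl(q(z)C(-z)-C(z)q(-z)\bigr)=-2m\,B(z)\,p(-z).
\end{equation}
By Lemma~\ref{lem:dual} applied to $p/q$, the quotient $q/B$ is a Stieltjes
function. Since $q$ and $B$ are coprime, the zeros of $B$ are the poles of this
function, and hence simple and nonnegative. At each zero $\mu$ of $B$,
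\eqref{eq:reflection} shows that
\[
  \frac{\tilde q(\mu)}{q(\mu)}=\frac{\tilde q(-\mu)}{q(-\mu)}>0.
\]
Therefore $\tilde q$ and $B$ are coprime, and $\tilde q/B$ has the same poles as
$q/B$, with residues of the same signs. Its value at infinity is finite because
$\deg\tilde q\le\deg B$, and nonnegative because $\tilde q$ and $B$ are positive for
$z<0$. Thus $\tilde q/B$ is a Stieltjes function. By Lemma~\ref{lem:dual}, so is
$-B/(z\tilde q)=p/\tilde q$.
\end{proof}

\begin{remark}
For the ordinary string, crossing a mass merely adds a constant to $-1/(zW)$. For
the cubic string it also multiplies each residue of this function by a positive
factor, which does no harm.
\end{remark}

\begin{theorem}\label{thm:forward}
For every string, $A$ and $B$ have the form \eqref{eq:pair} with $N=n-1$,
$\gamma=0$ and $M=\sum m_k$, and \eqref{eq:constraints} holds. Thus the eigenvalues
are $0<\lambda_1<\dots<\lambda_{n-1}$, zero included, and the residues $b_j$ of the
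Weyl function are negative.
\end{theorem}

\begin{proof}
Clearly $(B_1,A_1)=(0,-2m_1z)$ is a Stieltjes pair. If $(B_k,A_k)$ is one, then so
is $(B_{k+1},A_k)$, since $B_{k+1}/A_k=B_k/A_k+l_k$. The polynomial $A_{k+1}$ has
degree $\deg B_{k+1}+1$, and $-A_{k+1}/z$ is a polynomial in $-z$ with nonnegative
coefficients and a positive constant term. So Lemma~\ref{lem:key}, applied to
$(C_{k+1},B_{k+1},A_k)$ with $m=m_{k+1}$, shows that $(B_{k+1},A_{k+1})$ is a
Stieltjes pair. Hence $(B,A)$ is one. The values of $N$, $\gamma$ and $M$ follow from
$\deg B<\deg A=n$ and $A'(0)=-2\sum m_k$.
\end{proof}

The numbers $\{\lambda_j,b_j,M\}$ are the \emph{spectral data} of the string. They
determine $A$ and $B$. As observed in \cite{kls}, they determine the second Weyl
function $Z=C/A$ as well. We need this in the following form.

\begin{lemma}\label{lem:Z}
Let $A$ and $B$ be given by \eqref{eq:pair} and \eqref{eq:constraints} with $N=n-1$
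and $\gamma=0$, and put $W=B/A$. Exactly one polynomial $C$ with $\deg C\le n$ and
$C(0)=1$ satisfies \eqref{eq:quadratic}. It is $C=AZ$, where
\begin{equation}\label{eq:Z}
  Z(z)=-\frac1{2Mz}+\sum_{j=1}^{n-1}\frac{c_j}{z-\lambda_j},\qquad
  c_j=b_jW(-\lambda_j)<0.
\end{equation}
\end{lemma}

\begin{proof}
The conditions $\deg C\le n$ and $C(0)=1$ mean that
\[
  Z=\frac CA=c_\infty-\frac1{2Mz}+\sum_j\frac{c_j}{z-\lambda_j}
\]
for some constants $c_\infty$ and $c_j$. Equation \eqref{eq:quadratic} means that
$Z(z)+Z(-z)-W(z)W(-z)$ is zero. This even function tends to $2c_\infty$ at infinity.
Its only possible poles are simple ones at $\pm\lambda_j$, and the residue at
$\lambda_j$ is $c_j-b_jW(-\lambda_j)$. So it is zero exactly when $c_\infty=0$ and
$c_j=b_jW(-\lambda_j)$ for all $j$. Finally, $b_j<0<W(-\lambda_j)$.
\end{proof}

\section{The inverse spectral problem}

We first recover a string from its spectral data, and then show that all data
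satisfying \eqref{eq:constraints} occur.

\begin{definition}\label{def:dets}
Given numbers satisfying \eqref{eq:constraints} with $N=n-1$, set, for $i,j\ge0$,
\[
  \beta_i=\sum_{r=1}^{n-1}b_r\lambda_r^i,\qquad
  I_{ij}=\sum_{r,s=1}^{n-1}\frac{b_rb_s\,\lambda_r^i\lambda_s^j}{\lambda_r+\lambda_s}.
\]
Let $\cA_0=\cD_0=1$, and for $k\ge1$ define the $k\times k$ determinants
\begin{gather*}
  \cA_k=\det\Bigl(I_{ij}+\frac{\delta_{i0}\delta_{j0}}{2M}\Bigr)_{i,j=0}^{k-1},
  \qquad
  \cD_k=\det\bigl(I_{i+1,j}\bigr)_{i,j=0}^{k-1},\\
  \cD'_k=\det\bigl(\beta_i,\;I_{i+1,0},\;\dots,\;I_{i+1,k-2}\bigr)_{i=0}^{k-1}.
\end{gather*}
\end{definition}

Now fix a string, and put $\lambda_0=0$. For a polynomial $f$, let
\[
  \av f=\sum_{r=0}^{n-1}\frac{f(\lambda_r)}{A'(\lambda_r)}.
\]
This is the sum of the residues of $f/A$, that is, the coefficient of $z^{-1}$ in
its expansion at infinity. Hence
\begin{equation}\label{eq:degree}
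  \av f=0\quad\text{if }\deg f<n-1,\qquad
  \av f=[f]/[A]\quad\text{if }\deg f=n-1.
\end{equation}

\begin{lemma}\label{lem:factor}
For all $i,j\ge0$,
\begin{align}
  I_{ij}+\frac{\delta_{i0}\delta_{j0}}{2M}
    &=\sum_{k=1}^n2m_k\,\av{z^iC_k}\,\av{z^jC_k},\label{eq:gram}\\
  I_{i+1,j}&=\sum_{k=1}^{n-1}\av{z^iA_k}\,\av{z^j(C_{k+1}-C_k)},\label{eq:shifted}\\
  \beta_i&=\sum_{k=1}^{n-1}\av{z^iA_k}\,l_k.\label{eq:beta}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:lagrange},
\[
  \sum_{k=1}^n2m_kC_k(\lambda_r)C_k(\lambda_s)
  =\frac{B(\lambda_r)B(\lambda_s)}{\lambda_r+\lambda_s},
\]
unless $r=s=0$, in which case the sum equals $2M$. Multiply by
$\lambda_r^i\lambda_s^j/\bigl(A'(\lambda_r)A'(\lambda_s)\bigr)$ and sum over
$0\le r,s\le n-1$. Since $B(0)=0$, $A'(0)=-2M$ and $B(\lambda_r)/A'(\lambda_r)=b_r$
for $r\ge1$, the result is \eqref{eq:gram}.

Next, replace $i$ by $i+1$ in \eqref{eq:gram} and substitute
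$2m_kzC_k=A_{k-1}-A_k$, where $A_0=0$. Summation by parts gives
\eqref{eq:shifted}; there is no boundary term because $\av{z^iA_n}=0$. Finally,
\eqref{eq:beta} holds since $\beta_i=\av{z^iB}$ and $B=\sum_{k<n}l_kA_k$.
\end{proof}

\begin{theorem}\label{thm:recovery}
For the spectral data of a string, $\cA_k>0$ for $1\le k\le n$, and
$\cD'_k<0<\cD_k$ for $1\le k\le n-1$. The string is uniquely determined by its
spectral data through
\begin{equation}\label{eq:formulas}
\begin{aligned}
  m_{n-k}&=\frac{\cD_k^2}{2\,\cA_{k+1}\,\cA_k},&&0\le k\le n-1,\\
  l_{n-k}&=-\frac{2\,\cA_k}{\cD'_k},&&1\le k\le n-1.
\end{aligned}
\end{equation}
\end{theorem}

\begin{proof}
For $0\le t\le n-1$, consider the nonzero numbers $u_t=[A_{n-t}]/[A]$ and
$v_t=[C_{n-t}]/[A]$. By \eqref{eq:leading},
\begin{equation}\label{eq:uv}
  u_0=1,\qquad u_t=-2m_{n-t}v_t,\qquad v_{t-1}=\tfrac12l_{n-t}^2u_t\quad(t\ge1).
\end{equation}
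Numbering the terms in Lemma~\ref{lem:factor} from the right end of the string, put
\[
  X_{it}=\av{z^iC_{n-t}},\qquad
  U_{it}=\av{z^iA_{n-1-t}},\qquad
  V_{it}=\av{z^i(C_{n-t}-C_{n-1-t})},
\]
where $t\le n-1$ for $X$, and $t\le n-2$ for $U$ and $V$. All three polynomials in
brackets have degree $n-1+i-t$. So by \eqref{eq:degree} the three arrays vanish for
$i<t$, and
\[
  X_{tt}=V_{tt}=v_t,\qquad U_{tt}=u_{t+1}.
\]
In particular, only the terms with $t<k$ contribute to the rows $i<k$ in
Lemma~\ref{lem:factor}. Let $X$, $U$, $V$ now denote the leading $k\times k$ blocks,
which are lower triangular. The matrices defining $\cA_k$, $\cD_k$ and $\cD'_k$ are
then
\[
  X\operatorname{diag}(2m_n,\dots,2m_{n-k+1})\,X^{\mathsf T},\qquad
  UV^{\mathsf T},\qquad UY,
\]
where row $t$ of $Y$ is $(l_{n-1-t},V_{0t},\dots,V_{k-2,t})$ for $0\le t\le k-1$. The
last row of $Y$ is $(l_{n-k},0,\dots,0)$, and the minor complementary to its first
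entry is triangular. Consequently
\begin{align*}
  \cA_k&=\prod_{t=0}^{k-1}2m_{n-t}v_t^2
        =(-1)^k\,u_0\cdots u_{k-1}\;v_0\cdots v_{k-1},\\
  \cD_k&=u_1\cdots u_k\;v_0\cdots v_{k-1},\\
  \cD'_k&=(-1)^{k-1}\,l_{n-k}\;u_1\cdots u_k\;v_0\cdots v_{k-2}.
\end{align*}
Thus $\cA_k>0$, and $\cD_k>0$ since $u_tv_{t-1}>0$ by \eqref{eq:uv}. Taking quotients
and using \eqref{eq:uv} again, we find
\[
  \frac{\cD_k}{\cA_k}=(-1)^ku_k,\qquad
  \frac{\cA_{k+1}}{\cA_k}=\frac{u_k^2}{2m_{n-k}},\qquad
  \frac{\cA_k}{\cD'_k}=-\frac{v_{k-1}}{l_{n-k}u_k}=-\frac{l_{n-k}}2,
\]
the first two equations being valid also for $k=0$. This proves
\eqref{eq:formulas} and $\cD'_k<0$.
\end{proof}

\begin{remark}\label{rem:misprint}
In \cite{kls} the numerator of $m_{n-k}$ is printed as $\cC_k\cD_k$, with
$\cC_k=\det(I_{ij})_{i,j=1}^k$. This is a misprint: for $n=2$ one has
$\cC_1=\lambda_1\cD_1$, so it would return $\lambda_1m_1$ instead of $m_1$. The
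numerator $\cD_k^2$ agrees with the later formulas for the dual cubic string in
\cite[Theorem~7.2]{hls} and \cite[Section~3.2]{chang-iso}.
\end{remark}

\begin{theorem}\label{thm:existence}
Any numbers $\{\lambda_j,b_j,M\}$ satisfying \eqref{eq:constraints} with $N=n-1$ are
the spectral data of exactly one string with $n$ masses, namely the one given by
\eqref{eq:formulas}.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:recovery}, it is enough to find some string with these data. We
use induction on $n$. For $n=1$, take $m_1=M$.

Let $n\ge2$. Define $A$ and $B$ by \eqref{eq:pair} with $\gamma=0$, and let $C=AZ$
be the polynomial of Lemma~\ref{lem:Z}. Note that $\deg C\le n-1$, and that
$\deg B=n-1$ because $\sum b_j\ne0$.

We first remove a mass. As all $c_j$ are negative, the equation
\[
  \frac1m=\frac1M-2\sum_{j=1}^{n-1}c_j
\]
defines a number $m>0$. Put $\widetilde A=A+2mzC$. By \eqref{eq:Z} and the choice of
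$m$,
\[
  \frac{\widetilde A(z)}{A(z)}=1+2mzZ(z)
  =2m\sum_{j=1}^{n-1}\frac{c_j\lambda_j}{z-\lambda_j}.
\]
The right-hand side is positive for $z\le0$ and has a simple zero at infinity. Hence
$-\widetilde A/z>0$ on $(-\infty,0]$, and $\deg\widetilde A=n-1=\deg B$. By
Lemma~\ref{lem:key}, with $-m$ in place of $m$, the pair $(B,\widetilde A)$ is a
Stieltjes pair. The value $l$ of $B/\widetilde A$ at infinity is therefore
nonnegative, and it is nonzero since the degrees agree. So $l>0$.

We then remove a gap of length $l$, and set
\[
  (\widetilde C,\widetilde B,\widetilde A)=L_{-l}\,G_{-m}(C,B,A).
\]
Since $\widetilde B/\widetilde A=B/\widetilde A-l$, the pair
$(\widetilde B,\widetilde A)$ is a Stieltjes pair with $N=n-2$ and $\gamma=0$. By the
induction hypothesis, it equals $(B_{n-1},A_{n-1})$ for some string with $n-1$ masses.
The polynomial $\widetilde C=C-lB+\frac12l^2\widetilde A$ has degree at most $n-1$ and
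$\widetilde C(0)=1$, and the triple $(\widetilde C,\widetilde B,\widetilde A)$ satisfies
\eqref{eq:quadratic} by Lemma~\ref{lem:lagrange}. The uniqueness in
Lemma~\ref{lem:Z}, for $n-1$ masses, now gives $\widetilde C=C_{n-1}$.

Extend this string by $l_{n-1}=l$ and $m_n=m$. The extended string has the triple
$G_mL_l(\widetilde C,\widetilde B,\widetilde A)=(C,B,A)$, and hence the prescribed
spectral data.
\end{proof}

\appendix
\section{A fact about Stieltjes functions}\label{app}

The following lemma is classical; see \cite{kk} for the general theory. For rational
functions it needs only the intermediate value theorem.

\begin{lemma}\label{lem:dual}
If $f$ is a Stieltjes function which is not identically zero, then $g=-1/(zf)$ is a
Stieltjes function.
\end{lemma}

\begin{proof}
Write $f$ as in \eqref{eq:stieltjes}. If $N=0$, then $g=\gamma^{-1}/(0-z)$. If
$N\ge1$, then $f'>0$ on the real axis away from the poles. The function $f$ increases
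from $-\infty$ to $+\infty$ on each interval $(\mu_j,\mu_{j+1})$, and from $-\infty$ to
$\gamma$ on $(\mu_N,\infty)$. This gives $N$ positive simple zeros if $\gamma>0$, and
$N-1$ if $\gamma=0$. In either case their number is the degree of the numerator of
$f$, so there are no other zeros.

At a zero $\nu$ of $f$, the principal part of $g$ is $\sigma/(\nu-z)$ with
$\sigma=1/\bigl(\nu f'(\nu)\bigr)>0$. At the origin, $g$ is regular if $\mu_1=0$, and
otherwise its principal part is $\sigma/(0-z)$ with $\sigma=1/f(0)>0$. At infinity, $g$
tends to $0$ if $\gamma>0$ and to $1/\sum\rho_j$ if $\gamma=0$. So the partial fraction
decomposition of $g$ has the form \eqref{eq:stieltjes}.
\end{proof}

\end{document}
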